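\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title[Spectral gaps at small coupling]{An elementary approach to the
spectral gaps of the almost Mathieu operator at small coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fedotov's theorem on a series of spectral gaps of
the almost Mathieu operator with small coupling $\lambda$ and frequency $h$.
It rests on one eigenvector of a finite Jacobi matrix and one summation by
parts. The same argument gives the asymptotics of the gap lengths, and it
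replaces the condition $\lambda\le e^{-c/h}$ by
$\lambda\le{\rm const}\cdot h^2$ for all the gaps of the series except
possibly the last one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda>0$, $0<h<1$ and $\theta\in\R$. The almost Mathieu operator with
coupling constant $\lambda$ and frequency $h$ is
\begin{equation*}
 (H_\theta f)(n)=f(n+1)+f(n-1)+2\lambda\cos(2\pi(\theta+hn))f(n),
 \qquad f\in l^2(\Z).
\end{equation*}
For irrational $h$ its spectrum is a Cantor set~\cite{AJ:09}, and all the
gaps allowed by gap labelling are open, see~\cite{AYZ} for $\lambda\ne1$ and
the recent preprint~\cite{BF} for all $\lambda$. For a fixed Diophantine $h$
and $\lambda<1$, the decay of the gap lengths as the label tends to infinity
is described in~\cite{LYZZ,GYZ}. The opening of a fixed gap at small
coupling, for a fixed irrational $h$, goes back to Helffer, Kerdelhu\'e and
Sj\"ostrand~\cite[Th\'eor\`eme~2.2, Proposition~2.5]{HKS}. We know that
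result through its statement in~\cite{BF}, and we claim no priority for the
leading term of the gap length at fixed frequency and fixed label.

Fedotov~\cite{F} obtained estimates that are uniform in both the frequency
and the label. For $\lambda\le e^{-c/h}$, he located about $1/(2h)$ gaps and
bounded their lengths from below by an explicit expression. His proof, the
only one known to us, computes the asymptotics of a monodromy matrix. It
involves minimal entire solutions, a trigonometric analog of the Gamma
function, a singular integral equation and a Riemann--Hilbert problem.

Here we prove this gap theorem by real and essentially finite-dimensional
arguments. After a Fourier transform, the $k$-th gap is produced by two
resonant lattice sites at distance $k$ from each other. We take a Dirichlet
eigenvector localized at one of them, and pair it and its mirror image with
an arbitrary generalized eigenfunction, near a point where the latter is
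almost maximal. This gives two linear relations, and the gap is read off from
their $2\times2$ matrix. The results of~\cite{F} on the monodromy matrix
itself are neither used nor reproved.

The ingredients are classical. The passage to the dual operator is due to
Aubry and Andr\'e~\cite{AA}. That a gap is a tunneling effect in momentum
space is the key observation of Avron and Simon~\cite{AS} for the Mathieu
differential equation. Computing a splitting from one-well Dirichlet
eigenfunctions is the method of Helffer and Sj\"ostrand~\cite{HS}. Resonant
pairs of sites for cosine-like potentials were studied in~\cite{Si,FSW}, and
dual solutions normalized at a maximum are used, for instance,
in~\cite{AJ:10}. Our contribution is to combine these ideas so that all
phases, and all the $k$ in question, are treated in a single step.

Throughout, $C$ stands for positive absolute constants, and $X=O(Y)$ means
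$|X|\le C|Y|$. As in~\cite{F}, $X=O_H(Y)$ means $|X|\le e^{C/h}|Y|$. The
integer and fractional parts are $[\,\cdot\,]$ and $\{\cdot\}$, and
$\delta_n$, $n\in\Z$, is the standard basis of $l^2(\Z)$.

\section{Main results}

Following~\cite{F}, we study the spectrum $\Sigma$ of the Harper operator
\begin{equation*}
 \mathcal H\psi(x)=\psi(x+h)+\psi(x-h)+2\lambda\cos(2\pi x)\psi(x),
 \qquad \psi\in L^2(\R).
\end{equation*}
If $h$ is irrational, $\Sigma$ is the spectrum of each $H_\theta$. Rational
$h$ are allowed as well. A gap is a bounded component of
$\R\setminus\Sigma$.

\subsection{Spectral gaps}
Let $0<h<1/2$, $K=[1/(2h)]$ and $h_1=\{1/h\}$. For $1\le k\le K$, put
\begin{equation*}
 A_k=4\left(\frac\lambda4\right)^k\ \prod_{j=1}^{k-1}\frac1{\sin^2(\pi hj)},
\end{equation*}
an empty product being one. We call the index $k$ \emph{exceptional} if $k=K$
and $[1/h]$ is even. The following is the main theorem of~\cite{F}
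(Theorem~2.5 of the arXiv version).

\begin{theorem}\label{th:F}
Let $0<\beta<1/2$, and let $\lambda\le e^{-c/h}$ with $c$ large enough. For
$1\le k\le K$, set $p=\min\{h_1,\beta\}$ if $k$ is exceptional and $p=\beta$
otherwise. There are points $E_k>0$ with
\begin{equation}\label{eq:F1}
 E_k=2\cos\big(\pi hk+O_H(\lambda^p)\big)
\end{equation}
and with the following property. If $k$ is not exceptional, or if it is
exceptional and $\lambda^{h_1}\le e^{-c/h}$, then $E_k$ lies in a gap $g_k$,
and
\begin{equation}\label{eq:F2}
 |g_k|\ge A_k\big(1+O_H(\lambda^p)\big).
\end{equation}
\end{theorem}

We obtain it from a sharper statement.

\begin{theorem}\label{th:main}
There is an absolute constant $\eps_0\in(0,1)$ with the following property.
Let $k\ge1$ be an integer with $2kh<1$, and suppose that
\begin{equation}\label{eq:eps}
 \eps:=\frac{\lambda}{h\eta}\le\eps_0,\qquad\text{where}\quad
 \eta=\min\{h,\,1-2kh\}.
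\end{equation}
Then there is a point $E_k$ with $|E_k-2\cos(\pi hk)|\le2\lambda$ that lies
in a gap $g_k$ with endpoints $E_k\pm A_k(1+O(\eps))$. In particular,
\begin{equation}\label{eq:length}
 |g_k|=2A_k\,(1+O(\eps)).
\end{equation}
\end{theorem}

Condition~\eqref{eq:eps} reads $\lambda\le\eps_0h^2h_1$ for the exceptional
index and $\lambda\le\eps_0h^2$ for the others. Thus the number of gaps
described can be of order $\lambda^{-1/2}$, compared with $\ln(1/\lambda)$ in
Theorem~\ref{th:F}.

\begin{Rem}
The arXiv version of~\cite{F} announces that $A_k$ is the leading term of
$|g_k|$, whereas~\eqref{eq:length} gives $2A_k$. The difference comes from a
factor $2$ that is present in the definition of the function $X_0$ there and
is dropped when $X_0(p_k)$ is evaluated. As a check, put
$\lambda=\pi^2h^2\kappa$ and let $h\to0$. Then $2A_k/(\pi h)^2$ tends to
$8(\kappa/4)^k/((k-1)!)^2$, the expression found for the Mathieu equation
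in~\cite{AS}.
\end{Rem}

\subsection{The plan of the paper}
In section~\ref{sec:dual} we prove both theorems, using a finitely supported
function described in Proposition~\ref{pro:model}. This function is
constructed in section~\ref{sec:model}. Apart from basic spectral theory, the
only outside result we need is the Berezanskii--Schnol theorem stated in
section~\ref{ss:dual}.

\section{The dual operator and spectral results}\label{sec:dual}

Except in section~\ref{ss:F}, we assume the hypotheses of
Theorem~\ref{th:main}, with $\eps_0$ as small as needed. In particular,
$\lambda\le\eps h^2$. We repeatedly use the inequality $\sin(\pi x)\ge2x$,
$0\le x\le1/2$. It implies that
\begin{equation}\label{eq:cos}
 |2\cos\vartheta-2\cos(\pi hk)|\ge kh\,|\vartheta-\pi hk|,
 \qquad 0\le\vartheta\le\pi.
\end{equation}
Indeed, the left side is
$4\sin\frac{\vartheta+\pi hk}2\,\big|\sin\frac{\vartheta-\pi hk}2\big|$. The
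first sine is at least $\sin\frac{\pi hk}2\ge kh$, and the modulus of the
second is at least $|\vartheta-\pi hk|/\pi$.

\subsection{The dual operator}\label{ss:dual}
For $t\in\R$, define an operator in $l^2(\Z)$ by
\begin{gather*}
 (L_tu)(n)=\lambda\big(u(n+1)+u(n-1)\big)+V_t(n)u(n),\\
 V_t(n)=2\cos\big(\pi h(2n-k)+t\big).
\end{gather*}
The Fourier transform takes $\mathcal H$ to the operator
\begin{equation*}
 f(y)\mapsto\lambda\big(f(y+1)+f(y-1)\big)+2\cos(2\pi hy)f(y).
\end{equation*}
On each lattice $y+\Z$ this operator acts as $L_t$ with $t=\pi h(2y+k)$, so
it is the direct integral of these operators over $0\le y<1$. The family
$L_t$ is norm continuous, and $L_{t+2\pi h}$ is conjugate to $L_t$ by a
shift. Hence
\begin{equation}\label{eq:dual}
 \Sigma=\overline{\textstyle\bigcup_{t\in\R}\sigma(L_t)}.
\end{equation}

The Berezanskii--Schnol theorem (see~\cite[Section~7.1]{Ki}
or~\cite[Section~2.4]{CFKS}) says the following. For a Schr\"odinger operator
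$L$ on $\Z$ with a bounded real potential, the spectrum is the closure of the
set of $E$ for which $Lu=Eu$ has a nonzero polynomially bounded solution. It
applies to $\lambda^{-1}L_t$.

Let $(Ru)(n)=u(k-n)$. Since $V_t(k-n)=V_{-t}(n)$, we have
\begin{equation}\label{eq:R}
 RL_t=L_{-t}R.
\end{equation}
The reflection $R$ exchanges the sites $0$ and $k$, at which $V_0$ equals
$2\cos(\pi hk)$. The next proposition provides a function localized at the
first of them.

\begin{Pro}\label{pro:model}
There are real numbers $E_k$, $a$, $b$ and a real function $\phi$ supported
in $\Lambda=\{-k,\dots,k-1\}$ such that $|E_k-2\cos(\pi hk)|\le2\lambda$ and
\begin{gather}
 (L_0-E_k)\phi=a\,\delta_k+b\,\delta_{-k-1},\label{eq:phi}\\
 \phi(0)=1,\qquad \sum_{n\ne0}|\phi(n)|=O(\eps),\label{eq:loc}\\
 |a|=A_k(1+O(\eps)),\qquad 0<|a|\le\lambda,\qquad b=O(\eps a).\label{eq:ab}
\end{gather}
\end{Pro}

\subsection{Gaps in the spectrum: proof of Theorem~\ref{th:main}}
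The theorem follows from two lemmas.

\begin{lemma}\label{le:in}
Let $E\in\R$ and $|E-E_k|\le|a|$. If, for some $t$, the equation $L_tu=Eu$
has a nonzero polynomially bounded solution, then
$|E-E_k|\ge(1-C\eps)|a|$.
\end{lemma}

\begin{lemma}\label{le:out}
Each of the points $E_k\pm a$ is within $C\eps|a|$ of $\sigma(L_0)$.
\end{lemma}

By Lemma~\ref{le:in}, the Berezanskii--Schnol theorem and~\eqref{eq:dual},
the open interval $|E-E_k|<(1-C\eps)|a|$ does not meet $\Sigma$. By
Lemma~\ref{le:out} and~\eqref{eq:dual}, there are points of $\Sigma$ on both
sides of $E_k$ at distance at most $(1+C\eps)|a|$. So $E_k$ lies in a gap
with endpoints $E_k\pm|a|(1+O(\eps))$. In view of~\eqref{eq:ab}, this is
Theorem~\ref{th:main}.

\begin{proof}[Proof of Lemma~\ref{le:in}]
{\bf 1.} We first normalize the solution. The sequence
$|u(n)|\,2^{-|n|/(2k+1)}$ tends to zero as $|n|\to\infty$, so it attains its
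maximum at some $m$. Replacing $u$ by $u(\cdot+m)/u(m)$ and $t$ by
$t+2\pi hm$, we get
\begin{equation}\label{eq:u}
 u(0)=1,\qquad |u(n)|\le2\quad\text{for }|n|\le2k+1.
\end{equation}
Write $V_t(n)=2\cos(2\pi hn-\vartheta)$ with $\vartheta=\pi hk-t$. Only
$\vartheta$ modulo $2\pi$ matters, and replacing $u(n)$ by $u(-n)$ changes
the sign of $\vartheta$ and preserves~\eqref{eq:u}. So we may assume that
$0\le\vartheta\le\pi$. The equation at $n=0$ gives
$|2\cos\vartheta-E|\le4\lambda$, while $|E-2\cos(\pi hk)|\le3\lambda$.
By~\eqref{eq:cos},
\begin{equation}\label{eq:t}
 |t|\le\frac{7\lambda}{kh}\le7\eps kh.
\end{equation}

{\bf 2.} Next we pair $u$ with $\phi$. Put
\begin{equation*}
 e=E-E_k,\qquad s=2\sin(\pi hk)\ge4kh,\qquad \rho=\sqrt{s^2t^2+a^2},
\end{equation*}
so that $|e|\le|a|\le\rho$. By Taylor's formula,
\begin{equation*}
 V_t(n)-V_0(n)=-2t\sin(\pi h(2n-k))+O(t^2),
\end{equation*}
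and $t^2=O(\eps st)$ by~\eqref{eq:t}. Since $|2n-k|\le3k$ on $\Lambda$, it
follows that
\begin{equation}\label{eq:V}
 V_t(0)-V_0(0)=st+O(\eps\rho),\qquad
 V_t(n)-V_0(n)=O(\rho)\quad\text{for }n\in\Lambda.
\end{equation}
As $\phi$ has finite support and $(L_t-E)u=0$, summation by parts
and~\eqref{eq:phi} give
\begin{align*}
 0&=\sum_{n\in\Z}u(n)\,\big((L_t-E)\phi\big)(n)\\
  &=a\,u(k)+b\,u(-k-1)
    +\sum_{n\in\Lambda}\big(V_t(n)-V_0(n)-e\big)\phi(n)u(n).
\end{align*}
By~\eqref{eq:loc}, \eqref{eq:ab}, \eqref{eq:u} and~\eqref{eq:V}, the term
with $b$ and the terms with $n\ne0$ add up to $O(\eps\rho)$. Therefore
\begin{equation}\label{eq:row1}
 st\,u(0)+a\,u(k)=e\,u(0)+O(\eps\rho).
\end{equation}

{\bf 3.} Besides the equation, step 2 used only~\eqref{eq:t} and the bound
$|u|\le2$ on $[-k-1,k]$. By~\eqref{eq:R} and~\eqref{eq:u}, it applies equally
to $Ru$, with $-t$ in place of $t$. This gives
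\begin{equation}\label{eq:row2}
 a\,u(0)-st\,u(k)=e\,u(k)+O(\eps\rho).
\end{equation}
Together, \eqref{eq:row1} and~\eqref{eq:row2} say that
\begin{equation*}
 Mw=ew+O(\eps\rho),\qquad
 M=\begin{pmatrix}st&a\\ a&-st\end{pmatrix},\quad
 w=\begin{pmatrix}u(0)\\ u(k)\end{pmatrix}.
\end{equation*}
The matrix $M/\rho$ is orthogonal, so $\rho\|w\|\le|e|\,\|w\|+C\eps\rho$.
Since $\|w\|\ge1$, we conclude that $|e|\ge(1-C\eps)\rho\ge(1-C\eps)|a|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:out}]
The errors below are measured in $l^2(\Z)$. By~\eqref{eq:loc},
$R\phi=\delta_k+O(\eps)$. Hence~\eqref{eq:phi} and~\eqref{eq:ab} give
$(L_0-E_k)\phi=aR\phi+O(\eps a)$. Applying $R$, which commutes with $L_0$,
we also get $(L_0-E_k)R\phi=a\phi+O(\eps a)$. Thus
\begin{equation*}
 (L_0-E_k\mp a)(\phi\pm R\phi)=O(\eps a).
\end{equation*}
The functions $\phi\pm R\phi$ equal $1$ at $n=0$, so their norms are at least
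$1$. As $L_0$ is self-adjoint, the lemma follows.
\end{proof}

\subsection{Gaps in the spectrum: proof of Theorem~\ref{th:F}}\label{ss:F}
If $k$ is exceptional and $\lambda^{h_1}>e^{-c/h}$, only the existence of a
positive point satisfying~\eqref{eq:F1} is claimed, and
$E_K=2\cos(\pi hK-\lambda)$ will do. Consider the remaining cases.

The number $1/h-2k$ equals $h_1$ if $k$ is exceptional, and is at least $1$
otherwise. Accordingly, $\eta=hh_1$ or $\eta=h$. In both cases the hypotheses
give $\lambda^{\eta/h}\le e^{-c/h}$, that is, $\eta\ln(1/\lambda)\ge c$.
Hence $\eta>0$, so that $2kh<1$, and
\begin{equation*}
 \eps\le\frac\lambda{\eta^2}\le\frac{\lambda\ln^2\lambda}{c^2}
 \le\frac{3\sqrt\lambda}{c^2}.
\end{equation*}
For large $c$, Theorem~\ref{th:main} therefore applies, with
$\eps\le\lambda^p$, and~\eqref{eq:length} implies~\eqref{eq:F2}.

It remains to check the position of $E_k$. We have
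\begin{equation*}
 2\cos(\pi hk)\ge2(1-2kh)\ge2\eta>2\lambda,\qquad
 2-2\cos(\pi hk)\ge4h^2>2\lambda,
\end{equation*}
so $0<E_k<2$. Write $E_k=2\cos\vartheta$ with $0<\vartheta<\pi/2$.
By~\eqref{eq:cos}, $|\vartheta-\pi hk|\le2\lambda/(kh)$, which
implies~\eqref{eq:F1}.\qed

\section{The model problem}\label{sec:model}

In this section we prove Proposition~\ref{pro:model}.

\subsection{Construction of the solution}
Let $B$ be the restriction of $L_0$ to $\Lambda$, a real symmetric
$2k\times2k$ matrix. Since $\|(B-V_0(0))\delta_0\|\le2\lambda$, it has an
eigenvalue $E_k$ within $2\lambda$ of $V_0(0)=2\cos(\pi hk)$. Let $\phi$ be a
corresponding real eigenvector, extended by zero outside $\Lambda$.
Then~\eqref{eq:phi} holds with
\begin{equation*}
 a=\lambda\phi(k-1),\qquad b=\lambda\phi(-k).
\end{equation*}

\subsection{Estimates of the potential}
Put
\begin{equation*}
 D_n=|V_0(n)-V_0(0)|=4\,|\sin(\pi hn)\sin(\pi h(k-n))|.
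\end{equation*}
For $1\le j\le k-1$,
\begin{equation}\label{eq:Dj}
 D_{-j}\ge D_j\ge16h^2j(k-j)\ge8kh^2.
\end{equation}
The first inequality holds because
\begin{equation*}
 \sin(\pi h(k+j))-\sin(\pi h(k-j))=2\cos(\pi hk)\sin(\pi hj)\ge0.
\end{equation*}
Moreover, $D_{-k}=4\sin(\pi hk)\sin(2\pi hk)\ge16kh\eta$. Thus
\begin{equation}\label{eq:D}
 \frac{\lambda}{D_n}\le\frac{\eps}{8k},\qquad n\in\Lambda\setminus\{0\}.
\end{equation}

\subsection{Estimates of the solution}
For $n\in\Lambda\setminus\{0\}$, let $n'$ be the neighbor of $n$ that is
closer to $0$, and let $n''$ be the other one. The eigenvalue equation reads
\begin{equation*}
 \lambda\phi(n')=(E_k-V_0(n))\phi(n)-\lambda\phi(n'').
\end{equation*}
If $|\phi(n'')|\le|\phi(n)|$, it follows that
\begin{equation}\label{eq:step}
 \lambda|\phi(n')|=(D_n+r_n)\,|\phi(n)|\quad\text{with}\quad|r_n|\le3\lambda,
\end{equation}
and then $|\phi(n)|\le|\phi(n')|$ by~\eqref{eq:D}. At the ends of $\Lambda$
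we have $\phi(n'')=0$. Moving inward by induction, we
obtain~\eqref{eq:step} for all $n\in\Lambda\setminus\{0\}$. In particular,
$|\phi|$ is maximal at $0$. We normalize $\phi(0)=1$, and then
$|a|\le\lambda$.

Now multiply the relations~\eqref{eq:step}. By~\eqref{eq:D},
$|r_n|/D_n\le\eps/k$, and there are at most $k$ factors. So, for $j\ge0$ with
$\pm j\in\Lambda$,
\begin{equation}\label{eq:prod}
 |\phi(\pm j)|=(1+O(\eps))\prod_{i=1}^{j}\frac{\lambda}{D_{\pm i}}.
\end{equation}
With~\eqref{eq:D}, this gives~\eqref{eq:loc}. Since
$D_1\cdots D_{k-1}=4^{k-1}\prod_{j=1}^{k-1}\sin^2(\pi hj)$, it also gives
\begin{equation*}
 |a|=(1+O(\eps))\,\frac{\lambda^k}{D_1\cdots D_{k-1}}=(1+O(\eps))\,A_k.
\end{equation*}
Finally, by~\eqref{eq:prod}, \eqref{eq:Dj} and~\eqref{eq:D},
\begin{equation*}
 |b|\le(1+O(\eps))\,\frac{\lambda}{D_{-k}}\cdot
 \frac{\lambda^k}{D_1\cdots D_{k-1}}=O(\eps a).
\end{equation*}
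This proves~\eqref{eq:ab}, and with it Proposition~\ref{pro:model}.\qed

\end{document}
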